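\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wt}{\mathrm{wt}}

\title{Approximation Schemes for Red-Blue-Green-Yellow Separation and Tricolored Noncrossing Euclidean Traveling Salesman Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to connect or separate colored points in the plane by disjoint closed curves of minimum total length. For two curves, Dross, Fleszar, W\k{e}grzycki and Zych-Pawlewicz gave approximation schemes. For three tours, the best known ratio is $5/3+\eps$.

We give the first approximation schemes for three curves: one for three noncrossing tours, and one for separating four colors by three polygons. Both are deterministic and run in quasi-polynomial time. For three tours we also obtain the ratio $4/3+\eps$ in polynomial time.

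We do not bound how often the curves cross a portal. We show instead that the sequence of crossings can be given a short description at little cost.
\end{abstract}

\section{Introduction}

Suppose that three companies serve customers in the same city. Each wants a round trip through its own customers, and no two trips may meet. Or suppose that four herds share a pasture and must be kept apart by three closed fences. In both cases we are given $n$ colored \emph{terminals} in the plane and look for disjoint closed curves of minimum total length.

For two curves, Dross et al.~\cite{DFWZ} obtained approximation schemes from a patching lemma, which makes the curves cross a given segment only a constant number of times. Three curves can wind around each other in a long spiral, and no such lemma is expected to hold for them~\cite{BDFZ,Bereg}. We show that approximation schemes exist nevertheless.

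\paragraph{Red-Blue-Green-Yellow Separation}
Here the terminals have four colors. We want three disjoint polygons such that each of the four resulting regions holds one color. Separation is NP-hard already for two colors~\cite{ER}. Arora and Chang~\cite{AC} gave a PTAS for two colors, and Dross et al.~\cite{DFWZ} gave a Gap-ETH-tight scheme for three. Balig\'acs et al.~\cite{BDFZ} name the four-color problem as a candidate for their constant-factor method. We know of no earlier approximation scheme for it.

\begin{theorem}\label{thm:sep}
Red-Blue-Green-Yellow Separation admits a deterministic $(1+\eps)$-approximation in time $\exp\bigl(2^{O(1/\eps)}\log^{O(1)}n\bigr)$.
\end{theorem}

\paragraph{Noncrossing Tours}
Here the terminals have three colors, and we want three disjoint tours, each visiting the terminals of one color. After the scheme of Dross et al.\ for two tours, Balig\'acs et al.~\cite{BDFZ} gave a $(5/3+\eps)$-approximation for three tours in time $(n/\eps)^{O(1/\eps)}$. To our knowledge this is still the best ratio. We improve it in two ways.

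\begin{theorem}\label{thm:tsp}
Tricolored Noncrossing Traveling Salesman Tours admits a deterministic $(1+\eps)$-approximation in time $\exp\bigl(2^{O(1/\eps)}\log^{O(1)}n\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:43}
Tricolored Noncrossing Traveling Salesman Tours admits a deterministic $(4/3+\eps)$-approximation in time $(n/\eps)^{O(1/\eps)}$.
\end{theorem}

In particular, neither problem is APX-hard unless NP has quasi-polynomial-time algorithms. The result one would most like is a polynomial-time scheme for every fixed number of curves, and we fall short of it. Our schemes take quasi-polynomial time, and their proof uses a periodicity that is special to three curves.

\paragraph{More Related Work}
Bauer and Haunert~\cite{BH} give a $(k+\eps)$-approximation for $k$ tours. For noncrossing Steiner trees, Bereg et al.~\cite{Bereg} give a PTAS for two colors and the ratio $5/3+\eps$ for three. For a single tour, the dependence on $\eps$ in Arora's scheme~\cite{Arora} was made Gap-ETH-tight in~\cite{KNW}.

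\paragraph{Overview of the Paper}
Section~\ref{sec:tech} outlines the ideas and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:patch} presents the patching procedure, Section~\ref{sec:struct} the structure theorem, and Section~\ref{sec:alg} the algorithms.

\section{Our Techniques}\label{sec:tech}

We use Arora's dissection and portals~\cite{Arora}. In the difficult case, the three curves can be viewed as the contour lines of a height function, and the color of a contour depends only on its height modulo six. The crossings at a portal then form a walk on the integers. A walk with few turns has a short description, however long it is.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Our Insight:} Three noncrossing curves can be changed at low cost so that the walk at every portal has only polylogarithmically many turns.}}
\end{center}

\subparagraph{Patching}
A walk that goes from $q$ to $p$, back to $q$, and again to $p$ can be straightened for free. This extends the two-color crossing reductions of~\cite{Bereg,DFWZ}. As a rule on sequences, it is known from rainflow counting in fatigue analysis. It leaves walks that turn at heights such as $0,90,7,81,9,76,\dots$, and these may have many turns.

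\subparagraph{Sinking}
To create ties among these heights, we change the solution far from the portal. Every peak of a walk lies on a ridge of the height function. We lower the top of the ridge by a multiple of six, which preserves all colors, and surround it by a moat and a rim. The rim gives the ridge a new height that we can choose. Doing this only at sparse scales, in the manner of Baker~\cite{Baker}, keeps the cost low. We choose the new heights with the exponential shifts of Miller, Peng and Xu~\cite{MPX}. Two rounds of sinking and patching reduce $t$ turns to about $\sqrt t$, and we iterate.

Theorem~\ref{thm:43} needs only patching. It refines the case distinction of~\cite{BDFZ} by wrapping one tour in a shell, an idea of Efrat et al.~\cite{EHKP}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Geometric Setting.}
A solution consists of three disjoint simple closed curves. Allowing a tour to cross itself does not change the optimum. Every color has a terminal, $\opt$ is the infimum of the lengths of solutions, and we assume $\opt>0$. Arithmetic on reals takes unit time.

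\paragraph{Combinatorial Setting.}
Let $H$ be a plane graph with nonnegative edge lengths. Thicken its vertices to discs and its edges to ribbons, and fix a segment across each ribbon, called a \emph{bar}. A \emph{drawing} consists of three disjoint simple closed curves in the thick graph. Each crossing with a bar costs the length of its edge, and the total cost is the \emph{weight} $\wt$.

Each terminal is assigned to a vertex. A drawing is \emph{feasible} if its curves (for separation, its regions) can be named by the colors so that the disc of every terminal meets the curve (region) of its color. A \emph{chord} is the piece of a bar between two consecutive crossings.

\paragraph{Heights.}
We view drawings on the sphere and distinguish three kinds.

A drawing is \emph{stacked} if one curve separates the other two. Its regions then have heights $0,1,2,3$, in order.

Otherwise, one region $\Pi$ is bounded by all three curves. The drawing is \emph{pinched} if some chord in $\Pi$ joins a curve to itself and separates the other two. Splitting that curve along an arc parallel to the chord gives four stacked curves, and hence heights $0,\dots,4$. In both cases we call the curves \emph{lines}.

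All other drawings are \emph{spiral}. In $\Pi$, chords that join the same two curves are parallel. Add an arc for each pair of curves not joined by a chord. These chords and arcs cut $\Pi$ into rectangles and two hexagons. Every other piece of a bar in $\Pi$ has a free end or cuts off a disc. So in each hexagon we can draw a tripod that joins the three curves and avoids all bars.

Remove thin disc neighborhoods of the two tripods. What remains is an annulus that contains all bars and is crossed by six arcs, two from each curve. In its universal cover, the \emph{strip}, these arcs lift to \emph{lines} $\ell_t$, $t\in\mathbb Z$. Points between $\ell_{t-1}$ and $\ell_t$ have \emph{height} $t$. The deck translation $\tau$ adds $6$ to all heights, so the curve of a line and the region of a point depend only on the height modulo~$6$.

Every operation in the strip is applied to all $\tau$-translates at once, and away from the boundary. Suppose that afterwards the height still changes by one across each strand. Then each level consists of one arc with the old endpoints, and possibly of closed loops. \emph{If there are no loops, the result is again a spiral drawing.}

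\paragraph{Walks.}
The heights along a bar form a walk with steps $\pm1$. A \emph{run} is a maximal monotone part, and its length is its number of crossings. The chord $v$ between two consecutive runs is a \emph{turn}, which is a \emph{peak} or a \emph{valley}. Its height is $h(v)$, and its \emph{depth} is the length of the shorter of the two runs.

\subsection{Standard Tools}

Let $H_0$ be the arrangement of all segments between terminals. Disjoint curves that are pulled taut around the terminals bend only at terminals and do not cross; see~\cite{EKL} and the same reduction in~\cite{BDFZ}. Hence $\opt$ is the least weight of a feasible drawing in $H_0$.

Suppose the terminals lie in a square of side $L$, a power of two, and off the lines of the unit grid. Shift a square of side $2L$ by one of $L^2$ integer vectors so that it still contains them, and dissect it by a quadtree into unit cells. A \emph{boundary} is a maximal side of a cell. Place $g=\lceil(\log L)/\eps\rceil$ evenly spaced infinitesimal \emph{portals} on every inner boundary, including one next to each end.

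\begin{lemma}[\cite{Arora,Bereg,BDFZ}]\label{lem:portal}
Consider a polygonal solution inside the square, of length $W$ and with $N$ segments. For some shift there is a solution of length $W+O(\eps(W+N))$ that crosses boundaries only at portals and crosses each side of a unit cell $O(N)$ times.
\end{lemma}
\begin{proof}
Slide each crossing along its boundary to the nearest portal. The new strands meet other boundaries only at their end portals, and $O(N)$ of them run along each grid line. There are $O(W+N)$ crossings with grid lines. A grid line carries boundaries of length $L/2^i$ with probability $O(2^i/L)$, so each crossing costs $O((\log L)/g)$ in expectation.
\end{proof}

\section{Patching Procedure}\label{sec:patch}

A \emph{zigzag} is a part of a walk that goes monotonically from $q$ to $p\ne q$, back to $q$, and again to $p$.

\begin{lemma}[Patching]\label{lem:patch}
A zigzag can be replaced by the monotone walk from $q$ to $p$, changing the drawing only near its bar and preserving feasibility.
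\end{lemma}
\begin{proof}
Let the bar be horizontal. Each line between heights $q$ and $p$ crosses the zigzag three times. Cut it there, and name the ends $1^\pm,2^\pm,3^\pm$ from left to right, with $+$ above the bar. In the spiral case, close up these lines by disjoint arcs outside the strip.

The rest of a line matches its six ends without crossings. As the line is connected, it never matches $i^+$ with $i^-$. So the matching is one of
\[
Z=\{1^+2^+,\,2^-3^-,\,3^+1^-\},\qquad S=\{1^-2^-,\,2^+3^+,\,3^-1^+\}.
\]
All lines have the same matching. Indeed, two lines cross the zigzag at relative positions $1,4,5$ and $2,3,6$. Different matchings would join $1$ to $4$ and $3$ to $6$ from the same side, and these arcs would cross.

Say the matching is $Z$. Reconnect every line near the bar according to $S$. The new strands form three disjoint bundles, of which only one crosses the bar. All heights away from the bar are kept. Since $Z\cup S$ is a six-cycle, each line remains a single curve. This settles the stacked case. It also settles the pinched case, where we undo the split afterwards.

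In the spiral case we treat all translates, and must exclude loops. Take an innermost loop, of level $t$, and say its inside is the higher side. Suppose it uses a new strand in a translate whose top line is not $\ell_t$. Then the parallel strand of level $t+1$ lies inside the loop, which is impossible. So the loop uses new strands from only one translate. But reconnecting $\ell_t$ in that translate alone creates no loop.
\end{proof}

A drawing is \emph{reduced} if no walk has a zigzag. Then the run lengths on each bar strictly increase and then strictly decrease, with at most one tie at the top. A reduced walk with runs of length at most $r$ thus has at most $r(r+1)$ crossings.

\begin{corollary}\label{cor:short}
Without increasing the weight or losing feasibility, we can ensure that every bar has at most $20$ crossings if the drawing is stacked or pinched, and $O(n^2)$ crossings if it is spiral.
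\end{corollary}
\begin{proof}
In the first case, runs have length at most $4$. In the spiral case it suffices to shorten runs to length $O(n)$.

Let $\rho$ be a run. The translates of $\rho$ meet each line in the order of their exponents. Hence the pieces $\alpha_t$ of $\ell_t$ between $\rho$ and $\tau\rho$, and the rectangles between consecutive pieces, have disjoint interiors in the annulus. For each terminal, fix one point that witnesses feasibility. If $\rho$ is longer than a suitable $O(n)$, then some $\alpha_t,\dots,\alpha_{t+5}$ and the rectangles between them contain no witness. Delete these six pieces and join the loose ends by six parallel strands along the bar. This removes one turn of the spiral and keeps the drawing feasible. Alternate this step with Lemma~\ref{lem:patch}; both decrease the number of crossings.
\end{proof}

\section{Our Structure Theorem}\label{sec:struct}

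\begin{theorem}[Structure Theorem]\label{thm:struct}
Let $\gamma$ be a feasible spiral drawing with positive weight and at most $m\ge2$ crossings. There is a feasible spiral drawing of weight at most $(1+\eps)\wt(\gamma)$, with $O(m/\eps)$ crossings, in which every bar has at most $2^{O(1/\eps)}\log^{O(1)}m$ runs.
\end{theorem}

The proof iterates the next lemma. Let $T\ge100$ be a multiple of $4$, and let $A$ be $\{0,\dots,T/4-1\}$ or $\{T/2,\dots,3T/4-1\}$. Call a length $x$ \emph{$A$-critical} if $\log_2x$ is within $10$ of $A+T\mathbb Z$. No length is critical for both choices of $A$.

\begin{lemma}[One Round]\label{lem:round}
Let $\gamma$ be a reduced feasible spiral drawing with at most $m\ge2$ crossings. There is a reduced feasible spiral drawing $\gamma'$ of weight at most $(1+O(1/T))\wt(\gamma)$ with the following property, where $Q=O(4^T\log^5m)$. If a bar has $t\ge1$ runs in $\gamma$, of which $t_A$ have $A$-critical length, then in $\gamma'$ it has
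\begin{enumerate}
\item[(i)] at most $Q\sqrt t$ runs whose length is not $A$-critical, and
\item[(ii)] at most $Q\sqrt t+O(t_A)$ runs in total.
\end{enumerate}
A bar with no crossing in $\gamma$ has none in $\gamma'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Add $\eps\wt(\gamma)/m$ to every edge length. This costs a factor $1+\eps$. Now every drawing of weight $O(\wt(\gamma))$ has at most $M=O(m/\eps)$ crossings. Make the drawing reduced.

Apply Lemma~\ref{lem:round} with both choices of $A$ in turn. After the first application a bar has $O(Qt)$ runs, and at most $Q\sqrt t$ of them are critical for the second. After the second it therefore has $O(Q^{3/2}\sqrt t)$ runs.

Perform such a double round for $r=\lceil\log\log M\rceil,\dots,2,1$, with $T=\Theta(r^2/\eps)$. The weight grows by a factor $1+O(\eps)$ in total. If $t_r$ is the largest number of runs before double round $r$, then
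\[
\log t_{r-1}\le\tfrac12\log t_r+O(r^2/\eps+\log\log M).
\]
Hence $\log t_0=O(1/\eps+\log\log M)$. Finally, rescale $\eps$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:round}. We work in the strip, and all choices are $\tau$-invariant. We describe the constructions for peaks; for valleys, reverse all heights.

\subsection{Curves Around the Ridges}

Choose $a\in A$ uniformly at random. For $i\ge0$ let $R_i=2^{a+iT}$ and $D_i=32R_i$. A turn has \emph{class} $i$ if its depth lies in $[D_i,D_{i+1})$, and class $-1$ if its depth is less than $D_0$.

Let $v$ be a peak and let $b\ge1$ be at most its depth. The \emph{excursion} at $v$ of \emph{size} $b$ is the part of the bar around $v$ between the two crossings with $\ell_{h(v)-b}$. It spans an \emph{interval} of that line, and the two together bound its \emph{disc}. The side of the bar facing the disc is the \emph{inner} side, and the other is the \emph{outer} side.

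The excursion is \emph{balanced} if the depth of $v$ exceeds $2b$. It is \emph{good} if, in addition, $v$ has class at least $i$ for every $i$ with $b>R_i$. Shrinking a good excursion keeps it good. At a turn of class $i\ge0$, all excursions of size at most $15R_i$ are good.

\begin{lemma}\label{lem:laminar}
The intervals of two balanced excursions on the same line are disjoint or strictly nested. If one of size $b$ encloses one of the opposite kind, then the latter belongs to a turn of depth less than $2b$.
\end{lemma}
\begin{proof}
Two excursions of the same kind are disjoint arcs on the same side of the line. So consider a peak excursion of size $b$ and a valley excursion of size $b'$. They cannot share an endpoint, since the common run would have length $b+b'-1$, which does not exceed both $2b$ and $2b'$.

Suppose an endpoint of the valley excursion lies inside the interval of the peak. The run through it continues upwards and is trapped in the disc of the peak. So the depth of the valley is less than $b+b'$. By balance, $b'<b$, and the depth is less than $2b$. If the intervals interleaved, symmetry would also give $b<b'$.
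\end{proof}

Let $v$ be a peak of class $i\ge0$, and write $R=R_i$. Choose an integer size in $(3R,4R]$ uniformly at random. The excursion at $v$ of this size is the \emph{root} of $v$; let $\ell_{t_v}$ be its line. Form a simple closed curve $c_v$ from the root and its interval, replacing every maximal good interval strictly inside by the corresponding excursion. We call these excursions \emph{detours}, and the remaining pieces of $\ell_{t_v}$ \emph{line parts}. Push the root slightly to its inner side and each detour slightly to its outer side. Among detours at the same turn, larger ones stay closer to the bar. Let $U_v$ be the region enclosed by $c_v$.

Two facts follow from Lemma~\ref{lem:laminar}.
\begin{enumerate}
\item[(F1)] An interior point of a line part of $v$ is not an endpoint of a good excursion, and the innermost good interval containing it is that of the root of $v$.
\item[(F2)] A detour of $v$ has size at most $R$, or it belongs to a peak of class at least $i$. Indeed, a valley with a detour has depth less than $8R$, and so has class less than $i$.
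\end{enumerate}

\begin{lemma}\label{lem:curves}
\begin{enumerate}
\item[(a)] The curves $c_v$ are pairwise disjoint, and they cross bars only with line parts.
\item[(b)] If a run crosses a line part of a class-$i$ turn $v$, then its end in $U_v$ is not a turn of class at least $i$.
\item[(c)] Regions $U_v$ of the same class are disjoint.
\item[(d)] A part $J$ of a bar whose heights vary by at most $R_i/8$ crosses the line parts of at most one turn of class $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Line parts are disjoint by (F1). Good excursions at different turns are disjoint, since each covers less than half of its runs. Suppose a line part of $w$ meets a root or detour of $v$. The meeting point is an endpoint of a good excursion. By (F1) the line part ends there, and $c_w$ continues along the bar. The rule for pushing keeps the two curves apart.

(b) Say $v$ is a peak. The upper end of the run lies in $U_v$, at height at most $h(v)$. If it were a peak of class at least $i$, its excursion on $\ell_{t_v}$ would be good. This contradicts (F1).

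(c) By (a), two regions are disjoint or nested. If $U_w\subset U_v$, then $w$ lies in $U_v$. The runs at $w$ have length at least $32R_i$, while $U_v$ spans at most $5R_i+1$ heights. So they leave $U_v$, contradicting (b).

(d) Suppose $J$ crosses line parts of $v\neq w$, where $v$ is a peak. Then $J$ stays in the disc of size $5R_i$ at $v$. Hence a good interval of $v$ contains a point of a line part of $w$, and by (F1) it contains the root interval of $w$. By Lemma~\ref{lem:laminar}, $w$ is a peak, so it lies in a disc of $v$. By symmetry $v$ lies in a disc of $w$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:cost}
Charge $R_i$ times its cost to every crossing that is interior to a line part of class $i$. For some outcome of the random choices, the total charge is $O(\wt(\gamma)/T)$.
\end{lemma}
\begin{proof}
Fix a crossing $z$. If it lies in no balanced interval, it is never charged. Otherwise, let $r$ be the size of the innermost balanced excursion whose interval contains it. This number does not depend on the random choices.

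Suppose $z$ is interior to a line part of $v$, of class $i$. If that innermost excursion is good, it is the root of $v$, and $3R_i<r\le4R_i$. If not, then $R_j<r<D_j$ for some $j$. Either way, $a$ must be one of at most five values determined by $r$, which has probability at most $20/T$.

Given $a$, the turn $v$ is determined by (F1). Its root lies on the line of $z$ with probability at most $1/R_i$. So the expected charge of $z$ is at most $20/T$ times its cost.
\end{proof}

We fix such an outcome.

\subsection{Choosing the New Heights}

The lines and bars cut the strip into \emph{tiles}. We give each tile an \emph{exit}. If a tile of height $t$ touches $\ell_t$, its exit is an arc of $\ell_t$ on its boundary. Otherwise it is a \emph{top tile}, and its exit is the peak on its boundary that separates it from $\ell_t$.

The \emph{flow} of a peak $u$ starts at $u$, moves to the outer side, and follows exits. It never descends, and it crosses bars only at peaks, from the inner to the outer side. It has no cycle, because the peaks that it visits at one height are strictly nested. It can leave a disc of a peak $v$ only through $v$. Valleys have descending flows.

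For each peak $u$ of class $i\ge0$, up to translation, draw an independent exponential variable $E_u$ with mean $\Delta_i=R_i/(3\ln m)$. We may assume that $m$ is large. For a peak $v$ of class $i$, define
\[
X(v)=\max\{h(u)+E_u:\ u\text{ is a class-$i$ peak whose flow visits }v\},\qquad N_v=\lfloor X(v)\rfloor-2R_i.
\]
The choice $u=v$ is allowed. The maximizing $u$, up to translation, is the \emph{leader} of $v$.

With positive probability the following hold, together with their analogues for valleys, and we fix such values.
\begin{enumerate}
\item[(E1)] $E_u\le R_i$ for every peak $u$ of class $i$.
\item[(E2)] Let $I$ be a part of a bar between two turns. Give each class-$i$ peak $u$ the largest value $h(\tilde u)+E_u$ over its translates $\tilde u$ whose flow visits $I$. Only $O(\log m)$ of these values are within $\Delta_i$ of the largest.
\end{enumerate}
Each inequality in (E1) fails with probability $m^{-3}$. For (E2) we argue as in~\cite{MPX}. Condition on the $(s+1)$-st largest value $y$ and on which $s$ values exceed it. By memorylessness, each of these exceeds $y+\Delta_i$ independently with probability at least $1/e$. So $y$ is within $\Delta_i$ of the largest value with probability at most $(1-1/e)^s$. Take $s=O(\log m)$ and a union bound.

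By (E1), a peak $v$ of class $i$ satisfies
\[
h(v)-2R_i\le N_v\le h(v)-R_i,\qquad\text{and hence}\qquad t_v+R_i<N_v\le t_v+3R_i.
\]
Moreover, if a peak $u$ of class at least $i$ lies in a disc of $v$, then $N_u\le N_v$. For equal classes this holds because the flow of $u$ visits $v$. For a larger class it follows from the displayed bounds.

\subsection{The Sinking Operation}

For a point $z$, let $s(z)$ be the sum of $-6R_i$ over the class-$i$ peaks $v$ with $z\in U_v$, and of $+6R_i$ over such valleys. Let $s_v$ be the value of $s$ just outside $U_v$. Thicken every chord slightly, and thicken every $c_v$ to two adjacent thin bands. Tiles, thickened chords and bands are the \emph{cells}. We assign them new heights, again describing a peak $v$ with $R=R_i$.
\begin{itemize}
\item Tiles and chords get their old height plus $s$. The exception is that the chords of the root of $v$ with height at least $N_v$ merge into one \emph{plateau} of height $N_v+s_v$.
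\item The outer band of $c_v$ (the rim) gets height $N_v+s_v$. The inner band (the moat) gets height $t_v-8R+s_v$.
\item At the chord $v$, we interrupt the inner band and let the outer band touch the top tile inside.
\item At one end of the root, we interrupt the outer band and extend the inner band through the gap. It continues along the inner side of the run, down to the chord of old height $t_v-8R-1$.
\end{itemize}
Each band is interrupted once and so stays connected. The extension runs along a good excursion of $v$, so by (F1) it meets no other curve. A jump of $j$ between adjacent cells is drawn as $j$ parallel strands. Where several cells meet, we join these strands without forming closed curves there.

Every $c_v$ has a \emph{high} and a \emph{low} band; for a valley, the inner band is the high one. Along a line part, the high band lies on the lower side of the line. Along a detour at a peak, the high band lies next to the bar.

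\begin{lemma}\label{lem:valid}
The new heights define a feasible spiral drawing of weight at most $(1+O(1/T))\wt(\gamma)$.
\end{lemma}
\begin{proof}
We show that from every cell we can reach a higher cell without descending. Consider the kinds of cells.
\begin{itemize}
\item A tile that is not a top tile crosses its exit and reaches a higher tile or a high band, which is also higher. A chord or plateau that is not a peak does the same by moving along its bar.
\item A top tile with exit $u$ touches the outer band of $c_u$ if $u$ has class at least $0$, and that band is higher. Otherwise it moves to the chord $u$, which has the same height.
\item A peak $u$, or its plateau, moves to its outer side. If no detour runs there, it reaches a tile that is not lower. Otherwise it reaches the high band of some $c_v$. If $v$ is a peak, this band is not lower, by (F2) together with $N_v>t_v+R$ or $N_u\le N_v$. If $v$ is a valley, the detour has size at most $R$, and the band is strictly higher.
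\item The high band of a peak $v$ touches the plateau of $v$, which has the same height. The high band of a valley reaches a higher chord through its extension.
\item A low band touches its high band.
\end{itemize}
As long as the height stays constant, each peak that we pass lies in a disc of the next. So we cannot cycle, and since finitely many cells have any given height, we eventually ascend.

Repeating this, we reach arbitrarily large heights from every cell without descending. Symmetrically, we reach arbitrarily small heights without ascending. A loop would enclose a cell and block one of these two paths. So there is no loop, and we have a spiral drawing.

Every tile keeps its height modulo $6$. Every piece of a line either keeps its level modulo $6$ or is replaced by a bundle containing all six residues. So the drawing is feasible. New crossings with bars arise only where a line part crosses a bar, and there are $O(R_i)$ of them for class $i$. Lemma~\ref{lem:cost} bounds their cost.
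\end{proof}

We obtain $\gamma'$ by applying Lemma~\ref{lem:patch} until the drawing is reduced.

\subsection{Counting the Runs}

Fix a bar with $t$ runs in $\gamma$, and consider its walk after sinking but before patching. Where a line part of class $i$ crosses the bar, the walk has a \emph{spike} of class $i$. This is a peak and an adjacent valley whose heights differ by between $9R_i$ and $11R_i$. By Lemma~\ref{lem:curves}(c), each old run has at most two spikes of each class. Between spikes, $s$ is constant along the bar.

A \emph{staircase} is a sequence of turns, alternately peaks and valleys, in which each peak is strictly higher and each valley strictly lower than everything after it on the bar. The turns of a reduced walk are covered by two staircases, one for each direction of the bar.

Undoing a step of Lemma~\ref{lem:patch} preserves a staircase and its heights: identify the monotone walk with the last third of the zigzag. So it suffices to study a staircase of the walk before patching. We show that it has $O(4^T\log^5m\,\sqrt t)$ turns, apart from $O(t_A)$ \emph{exceptional} ones. The exceptional turns form $O(\log m)$ groups, and consecutive turns within a group differ in height by an $A$-critical amount. This gives (i) and (ii).

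\paragraph{Stretches}
Split the old runs into $O(\log m)$ maximal consecutive groups with the same value of $\lfloor\log_2(\text{length})\rfloor$. Discard the first and last run of each group, and the at most $2D_0=O(2^T)$ runs shorter than $D_0$. Each discarded run carries $O(\log m)$ turns, which is within our bound.

What remains of a group is a part $J$ of the bar whose runs have lengths in $[d,2d)$, for a power of two $d$. Its old heights vary by less than $2d$, as $\gamma$ is reduced. All its old turns, including its ends, have the same class $j\ge0$, where $D_j\le d<D_{j+1}$. By Lemma~\ref{lem:curves}(b), all spikes on $J$ have class greater than $j$.

\paragraph{Removing the Spikes}
Let $i$ be the largest class of a spike on $J$. By Lemma~\ref{lem:curves}(c), all smaller classes together change the heights on $J$ by less than $R_i/8$.

Suppose $R_i\ge16d$. By Lemma~\ref{lem:curves}(d), all class-$i$ spikes on $J$ come from one curve $c_v$. So they have the same two heights, and these are the maximum and the minimum on $J$. Hence the staircase has no turn on $J$ before the last of these spikes. Delete everything up to and including that spike, which accounts for two turns, and repeat. This happens $O(\log m)$ times.

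Suppose $R_i<16d$. Then $i=j+1$, and the old runs of $J$ have $A$-critical length. Declare exceptional the turns of the staircase on $J$ up to and including the last spike, and delete that part of $J$. There are $O(1)$ of them per old run. Two consecutive ones differ in height by at least $9R_i$, because of the last spike. They differ by at most $2^{10}R_i$, because $2d\le32R_i$ and class-$i$ regions are disjoint. So their difference is $A$-critical.

\paragraph{Few Leaders}
Now $J$ has no spikes, and its peaks $v$ have heights $N_v$ plus a common constant. For a peak $v$ of the staircase, $X(v)$ exceeds the $X$-value of every later peak of $J$.

The $X$-values on $J$ lie in a range of length $O(2^TR_j)$. Divide it into $O(2^T\log m)$ windows of length $\Delta_j$. For each window, apply (E2) to the part of $J$ that starts at the first staircase peak in that window. It shows that the staircase peaks in the window have $O(\log m)$ leaders. The same holds for valleys.

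Pair each peak of the staircase with the next valley. These pairs have $O(4^T\log^4m)$ different pairs of leaders. The following claim therefore completes the proof of Lemma~\ref{lem:round}.

\begin{claim}
At most $2\sqrt t+1$ pairs have the same two leaders.
\end{claim}
\begin{proof}
Let $x_1,y_1,\dots,x_r,y_r$ be such peaks and valleys, in their order along $J$. Project the flow of the common leader $u$ of the peaks to the annulus. Let $\pi$ be its part from the first to the last of the $x_l$ that it visits, counting only first visits. Later visits to the same peak correspond to lower translates of $u$, and so do not determine $X$. The path $\pi$ is simple, because the projected flow is periodic once it repeats a tile. Define $\pi'$ in the same way for the valleys.

The paths $\pi$ and $\pi'$ are disjoint. Indeed, by (E1), a lift of $\pi$ lies in the disc of size $R_j+1$ at a peak of class $j$. Likewise a lift of $\pi'$ lies in such a disc at a valley of class $j$. If two such discs met, a run of one turn would enter the disc of the other and be trapped there. This is impossible, as the run has length at least $32R_j$.

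Fix lifts of $J$, $\pi$ and $\pi'$. For a point $z$ where $J$ meets $\pi$ or $\pi'$, let $k(z)$ be the integer such that $z$ lies on the $\tau^{k(z)}$-translate of the fixed lift. The new height of $x_l$ is a constant plus $6k(x_l)$, and that of $y_l$ is a constant plus $6k(y_l)$. In a staircase the peaks fall and the valleys rise. So the integers $k(x_l)-k(y_l)$ are distinct.

A simple closed curve winds at most once around the annulus. Consider the pieces of $J$ between consecutive meeting points.
\begin{itemize}
\item A piece with both ends on $\pi$ forms a simple closed curve with a subpath of $\pi$. So $k$ changes by at most one along it. The same holds for $\pi'$.
\item Two pieces that each join $\pi$ to $\pi'$ form a simple closed curve with subpaths of $\pi$ and $\pi'$. So the changes of $k$ along them, taken from $\pi$ to $\pi'$, differ by at most one.
\end{itemize}
After translating the lift of $\pi'$, we may therefore assume that $k$ changes by at most one along every piece. The intervals $[x_l,y_l]$ of $J$ are disjoint, and the meeting points are distinct old turns. Thus
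\[
t\ \ge\ \sum_{l=1}^r|k(x_l)-k(y_l)|\ \ge\ (r^2-1)/4.\qedhere
\]
\end{proof}

\section{The Approximation Schemes}\label{sec:alg}

We prove Theorems~\ref{thm:sep} and~\ref{thm:tsp} together, and then Theorem~\ref{thm:43}. It suffices to lose a factor $1+O(\eps)$, for small $\eps$.

\paragraph{Perturbation}
Apply Corollary~\ref{cor:short} to an optimal drawing in $H_0$. It yields a polygonal solution of length at most $(1+\eps)\opt$ with at most $N=n^{O(1)}$ segments. We guess the length $\delta$ of the longest edge of $H_0$ that is used. Then $\delta\le\opt\le N\delta$.

Every curve of a solution contains or surrounds a terminal. So we may shrink every gap longer than $8N\delta$ between consecutive terminal coordinates to that length, without affecting solutions of length at most $2N\delta$. Scale so that $\delta=n^2N/\eps$. The instance now fits in a square of side $L=(n/\eps)^{O(1)}$. We try all guesses and all shifts, and return the shortest solution found.

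Define a plane graph $H$ as follows. Each unit cell has its own copy of every portal on its sides, and the two copies of a portal are joined by an edge of length zero. A cell without terminals contains the arrangement of all segments between its portals. A cell with terminals contains one vertex, to which its terminals are assigned. This vertex is joined to the portals of the cell by edges of length $\kappa n$, for a large constant $\kappa$.

Take the solution from Lemma~\ref{lem:portal}. Straighten it in cells without terminals, and contract it to the vertex in the other cells. The contraction costs $O(n^2N)=O(\eps\opt)$. So for the right guess and shift, $H$ has a feasible drawing of weight $(1+O(\eps))\opt$ with $(n/\eps)^{O(1)}$ crossings.

\paragraph{States}
By Corollary~\ref{cor:short} and Theorem~\ref{thm:struct}, we may assume that this drawing has at most $M=(n/\eps)^{O(1)}$ crossings, and that one of the following holds. Either every bar has at most $20$ crossings, or the drawing is spiral and every bar has at most $U=2^{O(1/\eps)}\log^{O(1)}n$ runs.

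Name the curves and the regions. The \emph{word} of a portal lists the names met along it. In the spiral case the word is determined by the walk and a labeling of period six. So there are $M^{O(U)}$ possible words.

The \emph{state} of a quadtree cell consists of
\begin{itemize}
\item the words of its at most $4g$ portals,
\item the noncrossing matching of their crossings induced by the curves inside the cell, and
\item the set of names of the curves that lie entirely inside.
\end{itemize}
The matching joins only $O(gU)$ pairs of neighboring crossings. This is clear if every bar has at most $20$ crossings. In the spiral case, such a pair lies on two different portals, or encloses a turn, or is joined by an arc through a tripod neighborhood. There are at most six arcs of the last kind.

A noncrossing matching with $B$ neighboring pairs is a bracket sequence with $O(B)$ blocks of equal brackets, and it is determined by their lengths. We keep only states of the described form. There are $M^{O(gU)}$ of them per cell, and they can be listed in that time.

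\paragraph{Base Case}
Consider a unit cell and a state whose names are consistent along its arcs and faces. If the cell has no terminals, we allow no closed curve in it; a feasible drawing has none there. We join matched crossings by straight segments and pay their length.

If the cell has terminals, we try the polynomially many ways to add the closed curves named in the state. We accept if the resulting picture contains every curve or region that the terminals of the cell require, and we pay $\kappa n$ for each of its $p$ crossings.

Such a picture can be realized, with the true terminals, in length $O(n(p+1))$. Draw it in a tiny ball next to the sides of the cell, and connect it to the portals along the sides. Then all terminals of the cell lie in one face. Take a simple arc from this face that meets every required curve or region and crosses $O(p+1)$ strands. Pull these strands, as one bundle, back along the arc and then along a path of length $O(n)$ through the terminals. At each terminal, bend the bundle slightly so that the terminal lies on the right strand or in the right region. For large $\kappa$, the length exceeds the payment by only $O(n)$ per cell.

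\paragraph{Algorithm}
For a larger cell, try all quadruples of states of its children whose names agree along the common sides. Glue their matchings, and reject if two closed curves get the same name. Store the cheapest way to obtain each state that we keep. At the root, require exactly three closed curves.

\paragraph{Analysis}
Every accepted table entry at the root gives three disjoint simple closed curves, with consistent names on curves and regions. So it is a solution, and its length is at most the stored cost plus $O(n^2)=O(\eps\opt)$. The drawing described above is among those considered, so the best stored cost is $(1+O(\eps))\opt$. Since $g=O(\log(n/\eps)/\eps)$, the running time is
\[
M^{O(gU)}=\exp\bigl(2^{O(1/\eps)}\log^{O(1)}n\bigr).
\]
This proves Theorems~\ref{thm:sep} and~\ref{thm:tsp}.

\begin{proof}[Proof of Theorem~\ref{thm:43}]
Run the same algorithm, allowing only words with at most $20$ crossings. There are $2^{O(g)}=(n/\eps)^{O(1/\eps)}$ states per cell. It remains to turn any feasible drawing $\gamma$ of three tours into one with at most $20$ crossings per bar and weight at most $\frac43\wt(\gamma)$.

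By Corollary~\ref{cor:short}, we may assume that $\gamma$ is spiral. Let $\gamma_1$ be its lightest curve. If no chord joins $\gamma_1$ to another curve, then the heights on each bar vary by at most $4$, and Lemma~\ref{lem:patch} suffices.

Otherwise, say a chord joins $\gamma_1$ to $\gamma_2$. Draw a parallel copy of $\gamma_1$ inside $\Pi$, and merge it with $\gamma_2$ by a thin band along the chord. This adds at most $\wt(\gamma_1)\le\wt(\gamma)/3$. The new second tour separates the other two, so the drawing is stacked, and Corollary~\ref{cor:short} applies.
\end{proof}

\end{document}
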